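\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\sW}{\mathsf W}
\newcommand{\sN}{\mathsf N}
\newcommand{\nat}{\natural}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
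\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Trd}{Trd}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Homological projective duality for balanced crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rennemo and Segal proved Homological Projective Duality for the non-commutative crepant resolutions of Pfaffian varieties of odd size. We extend their theorem to every variety whose cone has a non-commutative crepant resolution with a balanced grading. The dual is always another such resolution, possibly twisted by a Brauer class, and it is an explicit Clifford algebra. As an application we construct non-commutative crepant resolutions of varieties of square-zero skew matrices, together with their duals.
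\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a vector space of dimension $v=2s+2q+1$. Bounding the rank of a 2-form by $2q$, and the rank of a bivector by $2s$, gives two projectively dual varieties
$$\Pf_q\subset \PP(\wedge^2V^\vee)\qquad\text{and}\qquad \Pf_s\subset\PP(\wedge^2V).$$
They are singular in general, but \v Spenko and Van den Bergh \cite{SV} found non-commutative crepant resolutions (NCCRs) of their cones. Rennemo and Segal \cite{RS} proved that these two resolutions are homologically projectively (HP) dual in the sense of \cite{K07}, as Kuznetsov had conjectured.

An HP dual always exists as an abstract category. The force of their theorem is that this category comes from a sheaf of algebras, and that the sheaf is a crepant resolution. We show that this conclusion needs nothing about Pfaffians beyond one feature of the grading on the resolution: its quiver is bipartite, and every arrow has at least half the degree of a linear form. We call such a resolution \emph{balanced}. To any balanced resolution $B$ we attach a Clifford algebra $B^\nat$, defined by generators and relations from the first three graded pieces of $B$. The definitions are in Section \ref{sec:defs}.

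\begin{thm}\label{thm:main}
Let $W$ be a vector space of dimension $N$. Let $B$ be a balanced twisted NCCR over $W$, of dimension $n$ and index $r$, where $0<r<N$.
\begin{enumerate}
\item The algebra $B^\nat$ is a balanced twisted NCCR over $W^\vee$, of dimension $N+n-2r$ and index $N-r$. Moreover $B^{\nat\nat}\cong B$.
\item The support of $B^\nat$ in $\PP W^\vee$ is irreducible of codimension $2r-n$, and contains the projective dual of the support of $B$. So it equals that dual variety whenever the latter has codimension $2r-n$.
\item The categories $D^b(\PP W,B)$ and $D^b(\PP W^\vee,B^\nat)$ have rectangular Lefschetz decompositions, of lengths $r$ and $N-r$, and are HP dual with respect to them.
\end{enumerate}
\end{thm}

In particular every balanced resolution produces pairs of equivalent Calabi--Yau categories of dimension $n-r-1$, by taking linear sections (Corollary \ref{cor:sections}).

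If $B$ is the resolution of $\Pf_q$ then a short argument identifies $B^\nat$ with the resolution of $\Pf_s$, so the theorem of Rennemo and Segal is a special case (Section \ref{sec:pf}). However, Theorem \ref{thm:main} does not require a candidate for the dual, so it can also be used to construct resolutions. We use it in this way on a second family of varieties of skew matrices.

\begin{thm}\label{thm:squarezero}
Let $1\le s<q$. Give $V$ a non-degenerate quadratic form, and identify both $\wedge^2V$ and its dual with $\mathfrak{so}(V)$. Put
\begin{align*}
X&=\{\beta\in\mathfrak{so}(V)\;:\;\operatorname{rank}\beta\le 2s,\ \beta^2=0\},\\
Y&=\{(\omega,f,g)\;:\;\omega\in \mathfrak{so}(V),\ \det(z-\omega)=z\,f(z^2)\,g(z^2)\},
\end{align*}
where $f$ and $g$ are monic polynomials of degrees $s$ and $q$. Then $X$ has an NCCR of index $2sq$, the variety $Y$ has a twisted NCCR, and their projectivizations are HP dual.
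\end{thm}

Here $Y$ is a cover of $\mathfrak{so}(V)$ with $\binom{s+q}{s}$ sheets. The Calabi--Yau sections have dimension $2sq-1$, as they do for Pfaffians. The construction works in every simple Lie algebra (Proposition \ref{prop:parahoric}).

Several earlier results lie close to Theorem \ref{thm:main}. For the quadratic Veronese embedding of an odd-dimensional projective space it is Kuznetsov's duality with the even Clifford algebra \cite{K08}. Kuznetsov also treated some Lefschetz decompositions built from two bundles, describing the dual away from a bad locus \cite{K06}. When $2r=n$ the algebra $B$ is Koszul, and part (1) is then close to known facts about non-commutative complete intersections of quadrics \cite{CV,HMW}, and to Riche's Koszul duality for the Springer resolution \cite{Ri}. The case $2r>n$, which includes the Pfaffians, lies outside that theory. Theorem \ref{thm:squarezero} depends on the work of Bezrukavnikov and Mirkovi\'c \cite{BM}. For $s=1$ the variety $\PP X$ is an orthogonal Grassmannian of lines, where a rectangular Lefschetz decomposition was found in \cite{K08b}.

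\subsubsection*{Conventions}
We work over $\C$. Modules are left modules unless we say otherwise. We write $\add M$ for the category of summands of finite sums of copies of $M$.

\subsection{The resolutions and their Clifford algebras}\label{sec:defs}

Put $R=\Sym W^\vee$ and $R^\nat=\Sym W$, graded so that \emph{linear forms have degree $2$}. Fix dual bases $x_1,\dots,x_N$ of $W^\vee$ and $y_1,\dots,y_N$ of $W$.

Let $Z$ be a graded $R$-algebra which is finite over $R$ and is a normal Gorenstein domain of dimension $n$, with $\omega_Z\cong Z(-2r)$. Following \cite{SV}, a \emph{twisted NCCR} of $Z$ is a graded $Z$-algebra $B$ which is maximal Cohen--Macaulay over $Z$, is Azumaya in codimension one, and has finite global dimension. It is an \emph{NCCR} if it is the endomorphism algebra of a reflexive $Z$-module. We say that $B$ lives \emph{over $W$} and has \emph{dimension} $n$ and \emph{index} $r$.

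We call $B$ \emph{balanced} if:
\begin{itemize}
\item $B=\bigoplus_{i\geq 0}B_i$, and $B_0=\kk:=\bigoplus_{\alpha\in I}\C e_\alpha$ is spanned by orthogonal idempotents;
\item there is a \emph{colouring} $p:I\to\{0,1\}$ such that $e_\alpha B_ie_\beta=0$ unless $i\equiv p(\alpha)+p(\beta)$ mod $2$.
\end{itemize}
This will imply that the first piece of the Lefschetz decomposition is an exceptional collection with at most two blocks.

Make $B_1^*$ a $\kk$-bimodule by setting $e_\alpha B_1^*e_\beta=(e_\beta B_1e_\alpha)^*$. Choose a basis $b_i$ of $B_1$ compatible with the idempotents, and let $b_i^*$ be the dual basis. We define $B^\nat$ to be the quotient of $T_\kk(B_1^*)\otimes R^\nat$ by the relations
\begin{equation}\label{eq:cliff}
\sum_{i,j}\varphi(b_ib_j)\,b_j^*b_i^*\;=\;\sum_{k,\alpha}\varphi(x_ke_\alpha)\,y_ke_\alpha,\qquad \varphi\in B_2^*.
\end{equation}
Here $B_1^*$ has degree $1$ and $R^\nat$ is central. We give $B^\nat$ the colouring $1-p$.

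\subsection{A sketch of the proof}

The HP dual is a category of matrix factorizations of $w=\sum x_ky_k$ over $B\otimes R^\nat$. This description goes back to \cite{BDFIK,Re}, and we prove the version we need in Section \ref{sec:projective}. As in \cite[\S3.5]{RS}, the simple $B$-modules give a generator of this category. Its endomorphisms form a dg algebra $\Gamma$ with cohomology in non-positive degrees, and we have to show that only degree zero occurs.

Rennemo and Segal deduce this from the codimension of the support of $\Gamma$, which they know because they have already proved the duality over the smooth locus of $\Pf_s$. Our main observation is that the codimension is forced. The dg algebra $\Gamma$ is regular and is self-dual up to a shift by $2r-n$. If its support had smaller codimension than this, some non-zero module would have zero identity map (Proposition \ref{prop:formal}). The argument is in the spirit of the amplitude inequalities of \cite{J}.

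\begin{rem}
Some hypothesis on the grading is necessary. The cone over the cubic Veronese embedding of $\PP^2$ has an NCCR with three blocks, and its HP dual is the universal plane cubic, which is not finite over $\PP W^\vee$. We do not know whether balancedness can be replaced by the condition that the dual variety has codimension $2r-n$. Crepancy is also used in an essential way, so Theorem \ref{thm:main} does not cover the non-crepant resolutions of Pfaffians of even size.
\end{rem}

\section{Technical background}

\subsection{Crepancy as self-duality}

We use the following standard reformulation of the definition.

\begin{lem}\label{lem:CY}
Let $B$ be a non-negatively graded $R$-algebra, finite over $R$ and of finite global dimension, which is not a product of two algebras. Then $B$ is a twisted NCCR of its centre, of dimension $n$ and index $r$, if and only if there is an isomorphism of graded bimodules
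\begin{equation}\label{eq:CY}
\RHom_R(B,R(-2N))[N-n]\cong B(-2r).
\end{equation}
In this case $B$ is prime.
\end{lem}

\begin{proof}
For a twisted NCCR the reduced trace gives a map $B\to\Hom_Z(B,Z)$. It is an isomorphism in codimension one between reflexive modules, hence an isomorphism. This gives \eqref{eq:CY}.

Conversely, \eqref{eq:CY} implies that $B$ is Cohen--Macaulay of dimension $n$, and that $\RHom_B(\Sigma,B)\cong\RHom_R(\Sigma,R)[N-n]$ for every simple module $\Sigma$. So all simple modules have projective dimension $n$, which means that $B$ is homologically homogeneous. Such a ring is a product of prime rings with normal centres (\cite{BH}, see also \cite[\S2]{StV}). Thus $B$ is prime, with normal centre $Z$.

Now \eqref{eq:CY} reads $B(-2r)\cong\Hom_Z(B,\omega_Z)$. The image of $1$ is a trace, so it equals $f\cdot\Trd$ for a rational section $f$ of $\omega_Z$. The reduced trace exhibits $Z$ as a summand of $B$. Hence $Z$ is Cohen--Macaulay and $\omega_Z=fZ\cong Z(-2r)$. Finally the reduced trace form is perfect in codimension one, so $B$ is Azumaya there.
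\end{proof}

A non-zero ideal in a prime ring which is finite over its centre meets the centre. This gives:

\begin{lem}\label{lem:injective}
An $R$-algebra homomorphism between two twisted NCCRs over $W$ of the same dimension is injective.
\end{lem}

\begin{proof}
Otherwise the image would have smaller dimension. But the target is finite over the image.
\end{proof}

Until the end of Section \ref{sec:projective}, $B$ is as in Theorem \ref{thm:main}, and we put
$$c=2r-n.$$
Note that $n\ge1$, since $r>0$. All graded $B$-modules $M$ are required to satisfy $e_\alpha M_i=0$ unless $i\equiv p(\alpha)$ mod $2$, so homogeneous maps between them have even degree. We call this grading the \emph{internal degree}. Let $\Sigma_\alpha$ be the simple module at $\alpha$, placed in internal degree $p(\alpha)$.

\begin{lem}\label{lem:resolution}
The minimal projective resolution of $\Sigma_\alpha$ has length $n$. Its two ends are copies of $Be_\alpha$, generated in degrees $p(\alpha)$ and $p(\alpha)+2r$. All other generators have degrees strictly between these.
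\end{lem}

\begin{proof}
By \eqref{eq:CY} we have $\RHom_B(\Sigma_\alpha,B)\cong\Sigma_\alpha^*(2r)[-n]$. So the dual of the resolution is the minimal resolution of a simple right module. In a minimal resolution the lowest degree of a generator increases at every step. Apply this to both resolutions.
\end{proof}

\subsection{Matrix factorizations}\label{sec:mf}

Put $w=\sum x_ky_k$. A \emph{curved complex} is a sequence $F=(F^h)_{h\in\Z}$ of graded $B$-modules, zero for $h\gg0$, together with $B$-linear maps
$$d_\mu:F^h\to F^{h+1-2|\mu|},\qquad \mu\in\mathbb N^N.$$
We require that $d_\mu$ raises the internal degree by $2|\mu|$, and that $d=\sum d_\mu y^\mu$ satisfies $d^2=w$. Setting $y=0$ gives an ordinary complex $\bar F$. We call $F$ a \emph{matrix factorization} if $\bigoplus F^h$ is finitely generated and projective. Each $\Sigma_\alpha$ is a curved complex with $d=0$.

Suppose that a $B$-linear map $\phi:F\to G$ raises $h$ by $k$ and the internal degree by $2j$. We say that $\phi y^\mu$ has
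$$\text{\emph{degree} }\ k+2j\qquad\text{and}\qquad\text{\emph{weight} }\ 2|\mu|-2j.$$
Let $\Hom(F,G)$ be spanned by the power series in $y$ which are homogeneous for degree and weight. For matrix factorizations these are polynomials. The commutator with $d$ has degree $1$ and weight $0$, and makes $\Hom(F,G)$ a complex of weight-graded $R^\nat$-modules. A \emph{shift} of an object may change both gradings.

\begin{lem}\label{lem:mf}\
\begin{enumerate}
\item Let $F$ be a curved complex of projective modules, and let $G\to G'$ be a closed morphism such that $\bar G\to\bar G'$ is a quasi-isomorphism. Then $\Hom(F,G)\to\Hom(F,G')$ is a quasi-isomorphism.
\item The minimal resolution of $\Sigma_\alpha$ extends to a matrix factorization $K_\alpha$, and the augmentation $K_\alpha\to\Sigma_\alpha$ is closed.
\item Every matrix factorization is homotopy equivalent to an iterated cone of shifts of the $K_\alpha$.
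\end{enumerate}
\end{lem}

\begin{proof}
(1) The $y$-adic filtrations are complete, and the map is a quasi-isomorphism on the graded pieces.

(2) The $d_\mu$ are Eisenbud's higher homotopies \cite[\S7]{E}. Those with $|\mu|=1$ exist because each $x_k$ kills $\Sigma_\alpha$. The others are found inductively, the obstructions lying in $\Ext^{<0}_B(\Sigma_\alpha,\Sigma_\alpha)=0$.

(3) The $x_k$ act null-homotopically on $\bar F$, so $H(\bar F)$ is finite-dimensional. We use induction on its dimension. If it vanishes then $F$ is contractible by (1). Otherwise let $j$ be the lowest internal degree in $H(\bar F)$. Truncating the internal degree gives closed morphisms
$$F\longleftarrow F_{\ge j}\longrightarrow F_j\longrightarrow H(\bar F)_j,$$
where the last one comes from splitting a complex of $\kk$-modules. The first is a quasi-isomorphism at $y=0$. By (1) we obtain a morphism from $F$ to a sum of shifts of the $K_\alpha$ which induces the projection $H(\bar F)\to H(\bar F)_j$. Its cone has smaller cohomology.
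\end{proof}

To turn a matrix factorization into a complex we adjoin a variable $t$ and use
$$d_t=\sum d_\mu y^\mu t^{|\mu|},\qquad d_t^2=wt,$$
together with the next lemma.

\begin{lem}\label{lem:wt}
Let $d,w,t$ be commuting operators on a module $U$, with $d^2=wt$, where $w$ is injective and $t$ is surjective. Then $(\ker t,d)\to(U/wU,d)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The map factors through $U\oplus U$ with differential $(a,b)\mapsto(da+wb,-ta-db)$, using the first summand. The inclusion of $\ker t$ has contractible cokernel, and the projection to $U/wU$ has contractible kernel.
\end{proof}

\subsection{Homological projective duality}\label{sec:hpd}

We use Perry's extension \cite[\S\S7--8]{P} of Kuznetsov's theory to linear categories. Let $\cT$ be a smooth and proper $\PP W$-linear category with a semi-orthogonal decomposition
$$\cT=\langle\cA,\cA(1),\dots,\cA(r-1)\rangle,\qquad 0<r<N.$$
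The subcategory $\cA$ is called the \emph{centre}. Let $i:\HH\hookrightarrow\PP W\times\PP W^\vee$ be the divisor $w=0$, and let $\cT_\HH$ be the base change of $\cT$ to $\HH$. The \emph{HP dual} is the admissible subcategory
$$\cT^\nat=\{F\in\cT_\HH\;:\;i_*F\in\cA\boxtimes D^b(\PP W^\vee)\}.$$
Write $\gamma^*$ and $\gamma^!$ for the left and right adjoints of its inclusion. It has a rectangular Lefschetz decomposition of length $N-r$, whose centre $\cA^\nat$ is the image under $\gamma^*$ of the pull-back of $\cA$.

\begin{thm}[\cite{K07}, {\cite[Thm.~8.7]{P}}]\label{thm:hpd}
For a subspace $L\subset W^\vee$ of dimension $l$ there are semi-orthogonal decompositions
$$\cT_{\PP L^\perp}=\langle\cC_L,\cA(1),\dots,\cA(r-l)\rangle,\qquad
\cT^\nat_{\PP L}=\langle\cA^\nat(r-l),\dots,\cA^\nat(-1),\cC_L\rangle$$
with a common piece $\cC_L$. The copies of $\cA$ are absent if $l\ge r$, and those of $\cA^\nat$ are absent if $l\le r$.
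\end{thm}

\section{The affine duality}\label{sec:affine}

In this section we prove parts (1) and (2) of Theorem \ref{thm:main}.

\subsection{The dual dg algebra}

Put
$$K=\bigoplus_\alpha K_\alpha[p(\alpha)],\qquad \Gamma=\Hom(K,K).$$
We normalize the weights on $\Gamma$ by subtracting $p(\alpha)-p(\beta)$ on $\Hom(K_\alpha,K_\beta)$. By Lemma \ref{lem:mf}(1) the augmentation gives a quasi-isomorphism
\begin{equation}\label{eq:model}
\Gamma\simeq \big(\Ext^\bullet_B(\kk,\kk)\otimes R^\nat,\ \partial\big)
\end{equation}
for an $R^\nat$-linear differential $\partial$ which vanishes at $y=0$. A generator of degree $j$ in the $i$th term of the minimal resolution of $\kk=B_0$ contributes a class of degree $i-j$ and weight $j$. We always have $j\ge i$. Therefore $H(\Gamma)$ is finite over $R^\nat$, lies in degrees $\le0$ and weights $\ge0$, and has weight zero part $\kk$.

\begin{lem}\label{lem:H0}
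We have $H^0(\Gamma)\cong(B^\nat)^{op}$ as graded $R^\nat$-algebras.
\end{lem}

\begin{proof}
On the bar resolution $\bigoplus_m B\otimes_\kk B_{>0}^{\otimes_\kk m}$ of $\kk$ define
$$\sigma_k[a_1|\cdots|a_m]=\sum_{l=0}^m(-1)^l[a_1|\cdots|a_l|x_k|a_{l+1}|\cdots|a_m].$$
Since $x_k$ is central, $\sigma_k$ is a null-homotopy of $x_k$. The $\sigma_k$ anticommute and square to zero. So adding $\sum\sigma_ky_k$ to the bar differential gives a curved complex $K'$, whose summands we shift as in $K$. By Lemma \ref{lem:mf}(1) it is homotopy equivalent to $K$.

The $\sigma_k$ are coderivations, so
$$\Omega=\Hom(K',\kk)=T_\kk(B_{>0}^*)\otimes R^\nat$$
is a dg algebra, and it acts on $K'$ by cap product. The composite $\Omega\to\Hom(K',K')\to\Hom(K',\kk)$ is the identity and the second map is a quasi-isomorphism. Hence $H(\Omega)\cong H(\Gamma)$ as $R^\nat$-algebras.

The generators $B_j^*$ of $\Omega$ have degree $1-j$. So $H^0(\Omega)$ is the quotient of the tensor algebra on $B_1^*$ over $\kk\otimes R^\nat$ by the differentials of the elements $\varphi\in B_2^*$. Such a differential has one term dual to multiplication and one dual to the $\sigma_k$. These are the two sides of \eqref{eq:cliff}, read in the opposite algebra, up to one overall sign. Multiplying $B_1^*$ by $\sqrt{-1}$ changes that sign if necessary.
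\end{proof}

\subsection{Self-duality and regularity}

\begin{lem}\label{lem:serre}
There is a quasi-isomorphism of weight-graded dg bimodules
$$\RHom_{R^\nat}(\Gamma,R^\nat)[c]\simeq\Gamma(2r).$$
\end{lem}

\begin{proof}
Choose the basis so that $B$ is finite, and hence free, over $R_0=\C[x_1,\dots,x_n]$. By \eqref{eq:CY} there is a trace $B\to R_0$, raising the internal degree by $2r-2n$, whose bilinear form is perfect. Put $O=R_0\otimes R^\nat$. Composing this trace with the supertrace gives a chain map $\Gamma\to O$, of degree $2r-2n$ and weight $2n-2r$. It induces an isomorphism of dg bimodules between $\Gamma$ and the corresponding shift of $\Hom_O(\Gamma,O)$.

Consider the exact \v Cech sequence
$$0\to O\to\bigoplus_{k\le n}O[x_k^{-1}]\to\dots\to O[(x_1\cdots x_n)^{-1}]\to E\to0.$$
Here $E$ is the graded dual $\Hom_{R^\nat}(O,R^\nat)$, shifted so that the dual of $1$ has degree $-2n$ and weight $2n$. The functor $\Hom_O(\Gamma,-)$ keeps this sequence exact, because $\Gamma$ is free over $O$. It makes the localized terms acyclic, because $\partial d/\partial y_k$ is a null-homotopy of $x_k$. So
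$$\Hom_O(\Gamma,O)\simeq\Hom_O(\Gamma,E)[-n].$$
The right-hand side is a shift of $\Hom_{R^\nat}(\Gamma,R^\nat)$. This computes the derived dual, since $\Gamma$ is a complex of free modules over the regular ring $R^\nat$. Adding up the shifts, $1\in\Gamma$ corresponds to a class of degree $2r-n$ and weight $-2r$.
\end{proof}

\begin{lem}\label{lem:regular}
A weight-graded right dg $\Gamma$-module is perfect if its cohomology is finite over $R^\nat$.
\end{lem}

\begin{proof}
Let $G_\alpha=Be_\alpha\otimes\wedge^\bullet\C^N$ be the Koszul factorization of $w=\sum x_ky_k$. The complex $\Hom(G_\alpha,\Sigma_\beta)$ vanishes if $\alpha\ne\beta$, and is the Koszul complex of $y_1,\dots,y_N$ if $\alpha=\beta$. So for a suitable sum $G$ of shifts of the $G_\alpha$, the left $\Gamma$-module $\Theta=\Hom(G,K)$ has cohomology $\kk$, in degree and weight zero. It is perfect by Lemma \ref{lem:mf}(3).

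Let $M$ be as in the statement. Choose a map to $M$ from a finite sum of shifts of the modules $e_\alpha\Gamma$ which is an isomorphism on the cohomology of lowest weight. Pass to the cone and repeat. The lowest weight rises at each step, so this builds a resolution of $M$, and its generators form a basis of $H(M\otimes^L_\Gamma\Theta)$. This cohomology is finite over $R^\nat$ because $\Theta$ is perfect. It is supported at the origin because $\Theta$ is. Hence it is finite-dimensional, and the process stops.
\end{proof}

\begin{prop}\label{prop:formal}
The cohomology of $\Gamma$ is concentrated in degree zero.
\end{prop}

\begin{proof}
Replace $\Gamma$ by its quasi-isomorphic subalgebra $\tau_{\le0}\Gamma$. Then $M=H^0(\Gamma)$ is a $\Gamma$-module, and it is perfect by Lemma \ref{lem:regular}. Thus
\begin{equation}\label{eq:EndM}
\RHom_\Gamma(M,M)\simeq M\otimes^L_\Gamma\RHom_\Gamma(M,\Gamma).
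\end{equation}
Ignoring weights, Lemma \ref{lem:serre} gives
$$\RHom_\Gamma(M,\Gamma)\simeq\RHom_{R^\nat}(M,R^\nat)[c].$$
Let $\mathfrak p\subset R^\nat$ be a minimal prime in the support of $M$, of height $h$. After localizing at $\mathfrak p$ the last complex is concentrated in degree $h-c$. If $h<c$, the right-hand side of \eqref{eq:EndM} then lies in strictly negative degrees, since $\Gamma$ and $M$ lie in non-positive degrees. This is impossible, because the identity of $M_{\mathfrak p}$ is non-zero. So the support of $M$ has codimension at least $c$.

Every $H^j(\Gamma)$ is an $M$-module, so $\Ext^i_{R^\nat}(H^j(\Gamma),R^\nat)=0$ for $i<c$. As only $j\le0$ occurs, $\RHom_{R^\nat}(\Gamma,R^\nat)$ has cohomology in degrees $\ge c$. By Lemma \ref{lem:serre} again, $\Gamma$ has cohomology in degrees $\ge0$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
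We now know that $\Gamma\simeq(B^\nat)^{op}$. By Lemma \ref{lem:regular} the graded simple modules are perfect, so $B^\nat$ has finite global dimension. Lemma \ref{lem:serre} is condition \eqref{eq:CY} for $B^\nat$, with dimension $N-c$ and index $N-r$.

A product decomposition of $B^\nat$ would split the $K_\alpha$ into two mutually orthogonal sets. Setting $y=0$, it would split the $\Sigma_\alpha$ in the same way, and $B$ would be a product. So Lemma \ref{lem:CY} applies, and $B^\nat$ is a twisted NCCR. It is balanced by construction.

The relations \eqref{eq:cliff} form the annihilator of the kernel of
$$(B_1\otimes_\kk B_1)\oplus(\kk\otimes W^\vee)\to B_2,$$
for the pairing with a minus sign on the second summand. So $B^{\nat\nat}$ is the quotient of $T_\kk(B_1)\otimes R$ by that kernel, and there is a map $B^{\nat\nat}\to B$. By what we have proved $B^{\nat\nat}$ is a twisted NCCR of dimension $n$, so the map is injective by Lemma \ref{lem:injective}.

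Let $h_B(z)$ be the matrix of Hilbert series of the spaces $e_\alpha Be_\beta$. Taking Euler characteristics in \eqref{eq:model} gives
$$h_{B^\nat}(z)\,h_B(-z)^{\top}=(1-z^2)^{-N}.$$
Applying this twice shows that $h_{B^{\nat\nat}}=h_B$, so the map is an isomorphism.
\end{proof}

In particular every $B$ as in Theorem \ref{thm:main} is generated over $R$ by $B_0$ and $B_1$.

\begin{prop}\label{prop:support}
A linear form $\beta\in W^\vee$ lies in the support of $B^\nat$ if and only if either it is zero in $B$, or $B/\beta B$ has infinite global dimension.
\end{prop}

\begin{proof}
If $\beta$ is zero in $B$, then the fibre at $y=\beta$ of the complex $\Omega$ from Lemma \ref{lem:H0} computes $\Ext_B(\kk,\kk)$, which is non-zero.

Otherwise $\beta$ is a non-zero-divisor, as $B$ is prime. Apply Lemma \ref{lem:wt} to $\bar K[t^{\pm1}]/t\bar K[t]$, with $d_t$ evaluated at $y=\beta$. The result is a projective resolution of $\kk$ over $B/\beta B$. It shows that $\Ext_{B/\beta B}(\kk,\kk)$ is the cohomology of \eqref{eq:model} after the substitution $y=t\beta$. This is the derived restriction of $B^\nat$ to the line through $\beta$. It is finite-dimensional exactly when $\beta$ is outside the support.
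\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Irreducibility and the codimension follow from part (1). Over a general point of the support of $B$, the variety $\Spec Z$ is smooth and \'etale over that support, and $B$ is Azumaya. Let $\beta$ be a tangent hyperplane at such a point. If $\beta\neq0$ in $B$ then $B/\beta B$ is locally Azumaya over a singular ring, so it has infinite global dimension. Thus $\beta$ lies in the support of $B^\nat$. These hyperplanes are dense in the dual variety.
\end{proof}

\section{The projective duality}\label{sec:projective}

\subsection{The Lefschetz decomposition}

For $j\in\Z$ put
$$\cP_j=\bigoplus_{p(\alpha)\equiv j}Be_\alpha(-j).$$
The endomorphisms of $\cP_0\oplus\cP_1$ form an evenly graded algebra, which defines a sheaf of algebras on $\PP W$. We denote this sheaf by $B$ as well, and write $\cT=D^b(\PP W,B)$ for the derived category of its coherent modules. Graded $B$-modules give objects of $\cT$, and $\cP_j\otimes\cO(1)=\cP_{j-2}$. By \eqref{eq:CY} the Serre functor of $\cT$ is $\otimes\,\cO(-r)[n-1]$.

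\begin{lem}\label{lem:lefschetz}
If $j-k>-2r$ then $\RHom_\cT(\cP_j,\cP_k)$ is the space of degree-preserving module maps $\cP_j\to\cP_k$. In particular it vanishes for $0<k-j<2r$. Putting $\cA=\langle\cP_1,\cP_0\rangle$, we have
$$\cT=\langle\cA,\cA(1),\dots,\cA(r-1)\rangle.$$
\end{lem}

\begin{proof}
By \eqref{eq:CY} and local duality, the local cohomology of $B$ at the origin lies in internal degrees $\le-2r$. This proves the first claim, and shows that the summands of any $2r$ consecutive $\cP_j$ form an exceptional collection. The resolutions of Lemma \ref{lem:resolution} become exact on $\PP W$. They express each $\cP_j$ in terms of the $2r$ preceding ones, and also in terms of the $2r$ following ones. Since $B$ has finite global dimension, the collection is full.
\end{proof}

\subsection{The kernel}

The next construction is an explicit form, in families, of Orlov's truncation \cite{O}. The ring $B\otimes R^\nat$ is bigraded by internal degree and $R^\nat$-degree, and $w$ is a non-zero-divisor in it. Put $D=(B\otimes R^\nat)/(w)$. Bigraded $D$-modules give sheaves of $B$-modules on $\HH$, and $\cT_\HH=D^b(\HH,B)$.

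Give $t$ cohomological degree $2$ and bidegree $(-2,-2)$. For a matrix factorization $F$, the operator $d_t$ on $\bar F\otimes R^\nat[t^{\pm1}]$ then preserves the bidegree. Let $U(F)$ be the quotient of this module by the summands generated in negative internal degrees, and put
$$\Phi F=U(F)/wU(F).$$
This is a bounded-above complex of finitely generated projective $D$-modules.

If $\phi$ raises the internal degree by $2j$, we send $\phi y^\mu$ to $\phi y^\mu t^j$. This makes $\Phi$ a dg functor, given by $R^\nat$-linear maps
\begin{equation}\label{eq:Phi}
\Hom(F,G)\to\Hom_D(\Phi F,\Phi G)_0.
\end{equation}
The subscript means internal degree zero. Degree and weight on the left become cohomological degree and $R^\nat$-degree on the right.

\begin{lem}\label{lem:kernel}\
\begin{enumerate}
\item Over $B\otimes R^\nat$, the complex $\Phi F$ is quasi-isomorphic to a bounded complex of projectives generated in internal degrees $0$ and $1$. So it defines an object of $\cT^\nat$.
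\item There is an exact triangle of complexes of $D$-modules
$$C_\alpha\to\Phi K_\alpha\to\Sigma_\alpha\otimes R^\nat,$$
where $C_\alpha$ is a bounded complex of projectives generated in internal degrees from $0$ to $2r-2+p(\alpha)$. Exactly one indecomposable summand is generated in the top degree, and it is a copy of $De_\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel of $t$ on $U(F)$ consists of the summands generated in degrees $0$ and $1$. So (1) follows from Lemma \ref{lem:wt}.

For (2), let $C_\alpha$ be the subcomplex spanned by the positive powers of $t$. The quotient is the reduction mod $w$ of $\bar K_\alpha\otimes \big(R^\nat[t^{\pm1}]/tR^\nat[t]\big)$. It resolves $\Sigma_\alpha\otimes R^\nat$, again by Lemma \ref{lem:wt}. The description of $C_\alpha$ follows from Lemma \ref{lem:resolution}.
\end{proof}

\subsection{Full faithfulness}

\begin{prop}\label{prop:ff}
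The object $\Phi K$ defines a fully faithful $\PP W^\vee$-linear functor
$$D^b(\PP W^\vee,B^\nat)\to\cT^\nat.$$
\end{prop}

\begin{proof}
Let $F$ be a matrix factorization and let $j\ge0$. Duality for the divisor $w=0$ gives
$$\RHom_D(\Phi F,\,D\otimes_B\cP_j)_0\cong\RHom_{B\otimes R^\nat}(\Phi F,\,\cP_{j+2}\otimes R^\nat(-2))_0[1].$$
This vanishes by Lemma \ref{lem:kernel}(1), because $\cP_{j+2}$ is zero in degrees $0$ and $1$. So $\RHom_D(\Phi F,C_\alpha)_0=0$, and hence
$$\Hom_D(\Phi F,\Phi K_\alpha)_0\simeq\Hom_D(\Phi F,\Sigma_\alpha\otimes R^\nat)_0=\Hom(F,\Sigma_\alpha).$$
The equality holds because each generator of $\bar F$ at the vertex $\alpha$ is moved into degree $p(\alpha)$ by exactly one power of $t$. The composite of this map with \eqref{eq:Phi} is induced by the augmentation of $K_\alpha$, which is a quasi-isomorphism by Lemma \ref{lem:mf}(1). Thus $\Gamma\simeq\Hom_D(\Phi K,\Phi K)_0$.

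Next we pass to sheaves. The terms of $\Phi K$ are sums of summands of the sheaves $\cP_j\boxtimes\cO(k)|_\HH$ with $j\ge0$, while $i_*\Phi K$ is a bounded complex built from $\cP_0$ and $\cP_1$. All the resulting pairs lie in the range of Lemma \ref{lem:lefschetz}, and only finitely many contribute in each cohomological degree. So the derived endomorphisms of $\Phi K$ on $\HH$, pushed down to $\PP W^\vee$, are the sheaf associated to $\Gamma$.

Tensoring with $\Phi K$ is therefore fully faithful on perfect right modules over this sheaf of dg algebras. By Section \ref{sec:affine} these modules form $D^b(\PP W^\vee,B^\nat)$.
\end{proof}

\subsection{The homological projective duality statement}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $\cC\subset\cT^\nat$ be the image of the functor in Proposition \ref{prop:ff}. Let $\cD\subset\cT_\HH$ be the thick subcategory generated by the restrictions of $\cP_j\boxtimes\cO(k)$, for $0\le j\le2r-3$ and all $k$. For such $j$ and any $F\in\cT^\nat$, Lemma \ref{lem:lefschetz} gives
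$$\RHom\big(F,\,\cP_j\boxtimes\cO(k)|_\HH\big)=\RHom\big(i_*F,\,\cP_{j+2}\boxtimes\cO(k-1)\big)[1]=0.$$
So $\cT^\nat$ is left orthogonal to $\cD$.

On $\HH$ we have $\Phi K_\alpha\cong C_\alpha$. Using the vertices with $p(\alpha)=0$, Lemma \ref{lem:kernel}(2) shows that $\cC$ and $\cD$ together generate every $\cP_{2r-2}\boxtimes\cO(k)|_\HH$. The vertices with $p(\alpha)=1$ then give every $\cP_{2r-1}\boxtimes\cO(k)|_\HH$. Now $\cP_0,\dots,\cP_{2r-1}$ generate $\cT$, and $\HH$ is a projective bundle over $\PP W$. Hence $\cT_\HH=\langle\cD,\cC\rangle$, and so $\cT^\nat=\cC$.

It remains to compare the centres. The functor $\gamma^!$ kills $\cD$. The generators of the $C_\alpha$ in degrees $2r-2$ and $2r-1$ all carry the first power of $t$, so they have the same twist along $\PP W^\vee$. Therefore, up to a line bundle from $\PP W^\vee$, the functor $\gamma^!$ sends the pull-back of $\cA(1-r)$ to a set of generators of the subcategory $\langle\Phi K_\alpha\rangle_{\alpha\in I}$.

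The Serre functors satisfy $\gamma^!\circ\mathsf S_{\cT_\HH}=\mathsf S_\cC\circ\gamma^*$. Up to shifts, $\mathsf S_{\cT_\HH}$ is the twist by $\cO(1-r,1-N)$, and $\mathsf S_\cC$ is a twist by a line bundle from $\PP W^\vee$. So $\cA^\nat$ is a twist of $\langle\Phi K_\alpha\rangle_{\alpha\in I}$, and we may absorb this twist into the equivalence. With our normalization of weights $K_\alpha$ corresponds to $B^\nat e_\alpha$ generated in degree $1-p(\alpha)$, up to a cohomological shift. These modules generate the centre given by Lemma \ref{lem:lefschetz} for $B^\nat$.
\end{proof}

\begin{cor}\label{cor:sections}
Let $L\subset W^\vee$ be a subspace such that $\PP L^\perp$ and $\PP L$ meet the supports of $B$ and $B^\nat$ in the expected dimensions. Then
$$\Perf(\PP L^\perp,B|_{\PP L^\perp})\qquad\text{and}\qquad\Perf(\PP L,B^\nat|_{\PP L})$$
have the decompositions of Theorem \ref{thm:hpd}. If $\dim L=r$ they are equivalent, and are Calabi--Yau of dimension $n-r-1$.
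\end{cor}

\begin{proof}
Both algebras are Cohen--Macaulay, so the derived restrictions are the ordinary ones. The Serre functors are given by \eqref{eq:CY} and adjunction.
\end{proof}

For generic $L$ these are the bounded derived categories, by the non-commutative Bertini theorem \cite{RSV}.

\section{The case of Pfaffians}\label{sec:pf}

Let $S$ and $Q$ be symplectic vector spaces of dimensions $2s$ and $2q$, with $s,q\ge1$. Let $Y_{q,s}$ be the set of Young diagrams with at most $q$ rows and $s$ columns, and write $Q_\delta$ for the irreducible representation of $\Sp(Q)$ with highest weight $\delta$. The resolution of the cone over $\Pf_q$ is
$$B=\Big(\cO_{\Hom(V,Q)}\otimes\End\big(\textstyle\bigoplus_{\delta\in Y_{q,s}}Q_\delta\big)\Big)^{\Sp(Q)}.$$
It is an NCCR over $W=\wedge^2V^\vee$, of dimension $2qv-q(2q+1)$ and index $qv$ (see \cite[\S6]{SV} and \cite[\S3.2]{RS}). The resolution $A$ of the cone over $\Pf_s$ is built in the same way from $\Hom(S,V)$ and the representations $S_\gamma$ for $\gamma\in Y_{s,q}$. Both algebras are balanced: grade by polynomial degree, and colour a diagram by the parity of its size.

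\begin{prop}
We have $B^\nat\cong A$.
\end{prop}

\begin{proof}
The space $\Hom(S,Q)$ has an invariant quadratic form. Its spinor module decomposes as
$$\Delta=\bigoplus_{\gamma\in Y_{s,q}}S_\gamma\otimes Q_{\gamma'},$$
where $\gamma'$ is the transpose of the complement of $\gamma$. This is skew Howe duality, and the character computation is in \cite[\S3.3.2]{RS}.

On $\Hom(S,V)\times\Hom(V,Q)$, Clifford multiplication by the composite of the two maps is an equivariant endomorphism of the trivial bundle with fibre $\Delta$. It is an element $\theta=\sum b_i\otimes a_i$ of $B_1\otimes A_1$. After scaling the quadratic form,
$$\theta^2=\sum_{k,\gamma}x_ke_{\gamma'}\otimes y_ke_\gamma.$$
Applying $\varphi\in B_2^*$ to the first factor gives the relations \eqref{eq:cliff}. So $b_i^*\mapsto a_i$ defines a homomorphism $B^\nat\to A^{op}$, and $A^{op}\cong A$ because each $S_\gamma$ is self-dual.

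For $B$ we have $2r-n=q(2q+1)$, which is the codimension of $\Pf_s$. So $B^\nat$ and $A$ have the same dimension, and the homomorphism is injective by Lemma \ref{lem:injective}. By the Pieri rule, the degree one part of either algebra between two diagrams has dimension $v$ if they differ by one box, and vanishes otherwise. The bijection $\gamma\mapsto\gamma'$ preserves this relation. So the homomorphism is bijective in degrees $0$ and $1$. By Theorem \ref{thm:main}(1) applied to $A$, these degrees generate $A$ over $R^\nat$.
\end{proof}

Together with Theorem \ref{thm:main} this gives the HP duality of \cite{RS}, and \eqref{eq:cliff} gives a presentation of $A$. It also shows that the Lefschetz decomposition which the resolution of $\Pf_s$ inherits from the duality is its natural one, for one of the two colourings. This was left open in the last remark of \cite[\S4.3]{RS}.

\section{The case of square-zero matrices}

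We prove Theorem \ref{thm:squarezero} by constructing a balanced resolution of $Y$ and taking its Clifford algebra.

\subsection{The non-commutative Grothendieck resolution}

Let $G$ be a simply connected simple group. Write $\g\cong\g^\vee$ for its Lie algebra, $\ft$ for a Cartan subalgebra, $\sW$ for the Weyl group and $\Lambda$ for the weight lattice. Put $\fc=\ft/\sW$. The Grothendieck--Springer space $\widetilde\g$ is a crepant resolution of
$$\widehat Y=\g\times_\fc\ft.$$
It is an isomorphism over the regular elements of $\g$, whose complement has codimension $3$. We mark restriction to the regular elements by a circle. The group $\sW\ltimes\Lambda$ acts on sheaves on $\widehat Y^\circ$, with $\lambda\in\Lambda$ acting by the line bundle $\cO(\lambda)$. It contains the affine Weyl group, which is generated by $\sW$ and the root lattice.

\begin{thm}[\cite{BM}]\label{thm:BM}
There is a $G\times\C^*$-equivariant tilting bundle $\cE$ on $\widetilde\g$ with the following properties.
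\begin{enumerate}
\item Its distinct indecomposable summands can be graded so that the endomorphism algebra of their sum is balanced.
\item Each simple reflection $\sigma$ of the affine Weyl group can be written as $u\sigma'u^{-1}$, with $\sigma'$ simple in $\sW$ and $u\in\sW\ltimes\Lambda$, so that $u\,\pi^*\pi_*\,u^{-1}$ preserves $\add\cE|_{\widehat Y^\circ}$. Here $\pi$ is the quotient of $\widehat Y^\circ$ by $\sigma'$.
\end{enumerate}
\end{thm}

The bundle is that of \cite[\S1.5]{BM}. Part (1) is the positivity of the grading in \cite[\S5.3, \S6]{BM}, for the zero nilpotent. The colour of a summand is the sign by which $-1\in\C^*$ acts on it. The functors in (2) are the restrictions to the regular locus of the reflection functors of \cite[\S2.3]{BM}, which preserve projective objects. Since $\widetilde\g$ is crepant, $\End(\cE)$ is an NCCR of $\widehat Y$.

\subsection{Descending the resolution}

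Let $J$ be a proper subset of the simple affine reflections. It generates a finite group, which maps isomorphically to a reflection subgroup $\sW_J\subset\sW$. Let $\nu$ be the number of reflections of $\sW$ outside $\sW_J$, and assume $\nu>0$. Put
$$Y_J=\widehat Y/\sW_J=\g\times_\fc(\ft/\sW_J).$$
This is a normal complete intersection in $\g\times\ft/\sW_J$. The sum of the degrees of a reflection group is $\dim\ft$ plus its number of reflections, so $Y_J$ has index $\dim\g-\nu$.

If $\sW_J$ is parabolic then $Y_J$ is resolved by a partial Grothendieck--Springer space. We need the other subgroups too. To handle them we realize Soergel bimodules as representations of the regular centralizer, as Bezrukavnikov and Riche do in \cite{BR}.

\begin{prop}\label{prop:parahoric}
The variety $Y_J$ has a balanced twisted NCCR $B$ over $\g$, with $g^*B\cong B$ for all $g\in G$. The support of $B^\nat$ is the closure of a nilpotent orbit of dimension $2\nu$.
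\end{prop}

We first construct the Brauer class.

\begin{lem}\label{lem:azumaya}
There is a $G\times\C^*$-equivariant Azumaya algebra $\cN$ on $Y_J^\circ$, containing $\cO_{\widehat Y^\circ}$, with two properties.
\begin{enumerate}
\item Locally in the smooth topology, this inclusion is $\cO_{\widehat Y}\subset\End_{\cO_{Y_J}}(\cO_{\widehat Y})$.
\item The functor $\cN\otimes_{\widehat Y}-$ preserves $\add\cE|_{\widehat Y^\circ}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\fJ\to\fc$ be the group scheme of centralizers along the Kostant section. The map $G\times\fc\to\g^\circ$ is a $\fJ$-torsor, so graded $\cO_\fc$-modules with a $\fJ$-action descend to $G\times\C^*$-equivariant sheaves on $\g^\circ$. With the trivial action, $\cO_\ft$ descends to $\cO_{\widehat Y^\circ}$. The line bundle $\cO(\lambda)$ comes from a character $\chi_\lambda$ of $\fJ\times_\fc\ft$, and $\lambda\mapsto\chi_\lambda$ is $\sW$-equivariant \cite[\S2.4]{N}.

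Form the skew group algebra $\C(\ft)\rtimes(\sW\ltimes\Lambda)$, with $\Lambda$ acting trivially on $\C(\ft)$. Let $\fJ$ act on it by fixing $\C(\ft)\rtimes\sW$ and multiplying the translation $\lambda$ by $\chi_\lambda$. This is an action by algebra automorphisms. For $u\in\sW\ltimes\Lambda$, the bimodule $\cO_\ft\, u$ descends to the kernel of the functor $u$.

For an affine reflection $\sigma$ with root $a$, let $\sN_\sigma$ be the subalgebra generated by $\cO_\ft$ and $a^{-1}(1-\sigma)$. As a bimodule it is $\cO_\ft\otimes_{\cO_{\ft/\sigma}}\cO_\ft$, up to grading. If $\sigma=u\sigma'u^{-1}$ as in Theorem \ref{thm:BM}, then
$$\sN_\sigma=(\cO_\ft\, u)\cdot\sN_{\sigma'}\cdot(\cO_\ft\, u^{-1}).$$
So $\sN_\sigma$ is preserved by $\fJ$, and it descends to the kernel of $u\pi^*\pi_*u^{-1}$.

Let $\sN_J$ be generated by the $\sN_\sigma$ for $\sigma\in J$. This is the nil-Hecke algebra of $\sW_J$, so it equals $\End_{\cO_{\ft/\sW_J}}(\cO_\ft)$ \cite{KK}. It is preserved by $\fJ$, and we let $\cN$ be its descent. This proves (1).

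As a bimodule, $\sN_J\cong\cO_\ft\otimes_{\cO_{\ft/\sW_J}}\cO_\ft$ is the Soergel bimodule of the longest element of $\sW_J$. So it is a direct summand of a tensor product $\sN_{\sigma_1}\otimes_{\cO_\ft}\dots\otimes_{\cO_\ft}\sN_{\sigma_m}$ with all $\sigma_i\in J$ \cite{S}. The inclusion and projection are automatically $\fJ$-equivariant. Indeed both bimodules are torsion-free, and generically they split into pieces supported on the graphs of the elements of $\sW_J$. On each piece $\fJ$ acts by a character which depends only on that element. Hence $\cN$ is a summand of a composite of the kernels in Theorem \ref{thm:BM}(2), which proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:parahoric}]
We work over the regular locus. Let $M$ be the sum of the indecomposable graded summands of the $\cN$-module $\cN\otimes_{\widehat Y}\cE$, taking one from each isomorphism class up to shift. Put $B=\End_\cN(M)$. The group $G$ has no non-trivial finite quotients, so it fixes the isomorphism class of each summand. Hence $g^*B\cong B$.

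\emph{$B$ is Cohen--Macaulay and balanced.} By Lemma \ref{lem:azumaya}(1), $B$ is Azumaya on $Y_J^\circ$ and
\begin{equation}\label{eq:descent}
B\otimes_{\cO_{\ft/\sW_J}}\cO_\ft=\End_{\widehat Y}(M).
\end{equation}
By Lemma \ref{lem:azumaya}(2) we have $M\in\add\cE$, so the right-hand side is maximal Cohen--Macaulay. As $\cO_\ft$ is free over $\cO_{\ft/\sW_J}$, the same holds for $B$. Moreover $B$ and $\End_{\widehat Y}(M)$ agree modulo their graded radicals. So the summands of $M$ remain indecomposable and distinct over $\widehat Y$, and we can grade them as in Theorem \ref{thm:BM}(1). Then $\End_{\widehat Y}(M)$ is balanced, and so is its subalgebra $B$.

\emph{$B$ has finite global dimension.} We have functors
$$\Ind=\cN\otimes_{\widehat Y}-\;:\add\cE\to\add M,\qquad \Res:\add M\to\add\cE.$$
The relative dualizing sheaf of $\widehat Y\to Y_J$ is trivial, so the reduced trace gives $\mathcal Hom_{\widehat Y}(\cN,\cO)\cong\mathcal Hom_{Y_J}(\cN,\cO)\cong\cN$. Thus $\Ind$ is right adjoint to $\Res$.

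Since $\cN$ is Azumaya, the bimodule $\cN\otimes_{\widehat Y}\cN$ is the tensor product of $\cN$ with a vector bundle on $Y_J^\circ$. The dual of that bundle is the centralizer of $\cO_{\widehat Y}$ in $\cN$. This is $\cO_{\widehat Y}$, which is free over $\cO_{Y_J}$. So $\Ind\circ\Res$ is a sum of copies of the identity.

Regard a finitely generated right $B$-module as a contravariant functor $F$ on $\add M$. Then $F\circ\Ind$ is a module over $\End(\cE)$, so it has a finite resolution by functors $\Hom(-,E_i)$ with $E_i\in\add\cE$. Composing with $\Res$ resolves $F\circ\Ind\circ\Res$ by the projectives $\Hom(-,\Ind E_i)$. Since $F$ is a summand of this module, it has finite projective dimension. So $B$ is a twisted NCCR.

\emph{The support.} By Theorem \ref{thm:main} the support of $B^\nat$ is irreducible of dimension $2\nu$, and it is $G$-invariant. If $\beta\in\g^\vee\cong\g$ is not nilpotent then it is non-zero on every Borel subalgebra, so its zero locus in $\widetilde\g$ is smooth. The restriction of $\cE$ to this hypersurface is tilting, so $\End(\cE)/(\beta)$ has finite global dimension. The previous paragraph, read modulo $\beta$, gives the same for $B/\beta B$. By Proposition \ref{prop:support} the support lies in the nilpotent cone, which has finitely many orbits.
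\end{proof}

\subsection{Identifying the dual}

\begin{proof}[Proof of Theorem \ref{thm:squarezero}]
Take $G=\mathrm{Spin}(V)$, of rank $s+q$. In the standard coordinates $\varepsilon_i$, the fundamental alcove is $\tfrac12>\varepsilon_1>\dots>\varepsilon_{s+q}>0$. Let $J$ consist of the reflections in all its walls except $\varepsilon_s=\varepsilon_{s+1}$. Then $\sW_J$ is the product of the groups of signed permutations of the first $s$ and the last $q$ coordinates. So $Y_J=Y$ and
$$\nu=(s+q)^2-s^2-q^2=2sq.$$
Let $B$ be the resolution from Proposition \ref{prop:parahoric}. By Theorem \ref{thm:main} it is enough to show that $B^\nat$ is an NCCR of $X$.

The variety $X$ is the closure of the orbit $\mathbb O$ of Jordan type $(2^{2s},1^{v-4s})$. It has dimension $4sq$ and is normal \cite{KP}. A point of $\mathbb O$ is the sum $\beta$ of root vectors for the roots $\varepsilon_i-\varepsilon_{s+i}$, where $1\le i\le s$. We claim that $\beta$ lies in the support of $B^\nat$.

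Let $\xi\in\ft$ be a general point at which these $s$ roots vanish, and let $\mathfrak b$ be the standard Borel subalgebra. As a linear form, $\beta$ vanishes on $\mathfrak b$ and on $[\g,\xi]$. So its zero locus in $\widetilde\g$ is singular at $(\mathfrak b,\xi)$. By the tilting equivalence, $\End(\cE)/(\beta)$ has infinite global dimension at the point $(\xi,\xi)\in\widehat Y$.

The stabilizer of $\xi$ in $\sW$ is generated by the transpositions $(i,s+i)$, and it meets $\sW_J$ trivially. So $\widehat Y\to Y$ is \'etale at $(\xi,\xi)$, and by \eqref{eq:descent} the algebra $\End_{\widehat Y}(M)$ is an NCCR there. Its module $\Hom(M,\cE)$ is maximal Cohen--Macaulay, hence projective at this point. So $\End_{\widehat Y}(M)$ and $\End(\cE)$ are Morita equivalent over the local ring. \'Etale base change preserves finite global dimension, so $B/\beta B$ must have infinite global dimension. This proves the claim. Comparing dimensions, the support of $B^\nat$ is $X$.

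Let $Z^\nat$ be the centre of $B^\nat$. The finite map $\Spec Z^\nat\to X$ is generically \'etale, and $B^\nat$ is generically Azumaya. Since $g^*B^\nat\cong B^\nat$ for all $g\in G$, both properties hold over the whole of $\mathbb O$.

The stabilizer of $\beta$ in $G$ has reductive part $\Sp(2s)\times\mathrm{Spin}(v-4s)$. As $v-4s\ge3$, this group is connected and simply connected. Hence $\pi_1(\mathbb O)=\pi_2(\mathbb O)=0$. The first vanishing shows that $\Spec Z^\nat\to X$ is birational, and so an isomorphism. Together they give $H^2(\mathbb O,\Z/m)=0$ for all $m$, so the Brauer group of $\mathbb O$ is trivial. Therefore $B^\nat|_{\mathbb O}$ is the endomorphism algebra of a vector bundle. The complement of $\mathbb O$ in $X$ has codimension at least two and $B^\nat$ is reflexive, so $B^\nat$ is the endomorphism algebra of a reflexive module.
\end{proof}

\begin{thebibliography}{BDFIK}

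\bibitem[BDFIK]{BDFIK} M.~Ballard, D.~Deliu, D.~Favero, M.~U.~Isik and L.~Katzarkov, \emph{Homological projective duality via variation of geometric invariant theory quotients}, J. Eur. Math. Soc. 19 (2017).

\bibitem[BM]{BM} R.~Bezrukavnikov and I.~Mirkovi\'c, \emph{Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, Ann. of Math. 178 (2013).

\bibitem[BR]{BR} R.~Bezrukavnikov and S.~Riche, \emph{Hecke action on the principal block of a semisimple algebraic group}, Compos. Math. 158 (2022).

\bibitem[BH]{BH} K.~A.~Brown and C.~R.~Hajarnavis, \emph{Homologically homogeneous rings}, Trans. Amer. Math. Soc. 281 (1984).

\bibitem[CV]{CV} T.~Cassidy and M.~Vancliff, \emph{Generalizations of graded Clifford algebras and of complete intersections}, J. Lond. Math. Soc. 81 (2010).

\bibitem[E]{E} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).

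\bibitem[HMW]{HMW} H.~Hu, I.~Mori and W.~Wu, \emph{Classification of noncommutative central conics}, arXiv:2602.03236.

\bibitem[J]{J} P.~J\o rgensen, \emph{Amplitude inequalities for differential graded modules}, Forum Math. 22 (2010).

\bibitem[KK]{KK} B.~Kostant and S.~Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. 62 (1986).

\bibitem[KP]{KP} H.~Kraft and C.~Procesi, \emph{On the geometry of conjugacy classes in classical groups}, Comment. Math. Helv. 57 (1982).

\bibitem[K06]{K06} A.~Kuznetsov, \emph{Hyperplane sections and derived categories}, Izv. Math. 70 (2006).

\bibitem[K07]{K07} A.~Kuznetsov, \emph{Homological projective duality}, Publ. Math. IH\'ES 105 (2007).

\bibitem[K08a]{K08} A.~Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. 218 (2008).

\bibitem[K08b]{K08b} A.~Kuznetsov, \emph{Exceptional collections for Grassmannians of isotropic lines}, Proc. Lond. Math. Soc. 97 (2008).

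\bibitem[N]{N} B.~C.~Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010).

\bibitem[O]{O} D.~Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in Algebra, arithmetic, and geometry II, Progr. Math. 270 (2009).

\bibitem[P]{P} A.~Perry, \emph{Noncommutative homological projective duality}, Adv. Math. 350 (2019); arXiv:1804.00132.

\bibitem[Re]{Re} J.~V.~Rennemo, \emph{The fundamental theorem of homological projective duality via variation of GIT stability}, arXiv:1705.01437.

\bibitem[RS]{RS} J.~V.~Rennemo and E.~Segal, \emph{Hori-mological projective duality}, Duke Math. J. 168 (2019), 2127--2205.

\bibitem[RSV]{RSV} J.~V.~Rennemo, E.~Segal and M.~Van den Bergh, \emph{A non-commutative Bertini theorem}, J. Noncommut. Geom. 13 (2019).

\bibitem[Ri]{Ri} S.~Riche, \emph{Koszul duality and modular representations of semisimple Lie algebras}, Duke Math. J. 154 (2010).

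\bibitem[S]{S} W.~Soergel, \emph{Kazhdan--Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu 6 (2007).

\bibitem[\v SV]{SV} \v S.~\v Spenko and M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017).

\bibitem[StV]{StV} J.~T.~Stafford and M.~Van den Bergh, \emph{Noncommutative resolutions and rational singularities}, Michigan Math. J. 57 (2008).

\end{thebibliography}

\end{document}
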